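# The representation dimension of abelian $p$-groups and truncated polynomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the modular group algebra of an elementary abelian $p$-group of rank $r$ has representation dimension $2r$ whenever $p\ge 2r$. The best previous lower bound was $r+1$. More generally, $k[x_1,\dots,x_r]/(x_1^{a_1},\dots,x_r^{a_r})$ has representation dimension at least $2r+1-\lceil\sum 2/a_i\rceil$, with equality if $\sum_{a_i>2}1/a_i\le 1/2$. We also determine the representation dimension for all abelian $p$-groups of rank two. Finally, we show that the known upper bounds for quantum complete intersections and for symmetric groups are attained in every rank.

## 1. Introduction

Throughout, $k$ is a perfect field and modules are finitely generated. For a finite-dimensional, non-semisimple, self-injective $k$-algebra $\Lambda$ we consider three invariants:

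- $\operatorname{rep.dim}\Lambda$, the least global dimension of the endomorphism ring of a generator-cogenerator [A];
- $\operatorname{ext.dim}\Lambda$, the extension dimension of $\operatorname{mod}\Lambda$, as in [ZMH];
- $\operatorname{st.dim}\Lambda$, the Rouquier dimension [R2] of the stable module category.

For $\mathbf a=(a_1,\dots,a_r)$ with $r\geq1$ and all $a_i\ge2$, put
$$A(\mathbf a)=k[x_1,\dots,x_r]/(x_1^{a_1},\dots,x_r^{a_r}).$$
If $\operatorname{char}k=p$ and the $a_i$ are powers of $p$, this is the group algebra of $C_{a_1}\times\dots\times C_{a_r}$. Group algebras below are always taken in characteristic $p$.

### Previous results

Rouquier [R1] proved that $\operatorname{rep.dim}kC_2^r=r+1$. Oppermann [O1] proved that $\operatorname{rep.dim}kC_p^r\ge r+1$ for all $p$. The same lower bound holds for every artinian complete intersection of codimension $r$ (see [B], [BIKO]). Together with Xi's tensor product inequality [X], this gives
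$$r+1\le \operatorname{rep.dim}A(\mathbf a)\le 2r .$$

Bergh and Oppermann [BO] obtained the same interval for homogeneous quantum complete intersections. Bergh and Erdmann [BE] obtained it for $kS_n$ with $p\le n<p^2$ and $r=\lfloor n/p\rfloor$. Holm and Hu [HH] drew attention to groups of rank two and proved that $\operatorname{rep.dim}A(2,n)=3$.

To our knowledge, $\operatorname{rep.dim}kC_p^r$ was not known for any odd $p$ and $r\ge2$, and the bound $r+1$ had not been exceeded for any $A(\mathbf a)$.

### New results

Define
$$\rho(\mathbf a)=2r+1-\Big\lceil\sum_i \frac2{a_i}\Big\rceil=r+1+\Big\lfloor\sum_i\Big(1-\frac2{a_i}\Big)\Big\rfloor .$$

**Theorem A.** *If $\sum_{a_i>2}1/a_i\le 1/2$, then $A=A(\mathbf a)$ satisfies*
$$\operatorname{rep.dim}A=\operatorname{ext.dim}A+2=\operatorname{st.dim}A+2=\rho(\mathbf a).$$
*In particular, $\operatorname{rep.dim}kC_p^r=2r$ for every prime $p\ge2r$.*

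**Theorem B.** *For every $\mathbf a$ we have $\operatorname{rep.dim}A(\mathbf a)\ge\rho(\mathbf a)$. If $a_1\mid a_2\mid\dots\mid a_r$, then also $\operatorname{st.dim}A(\mathbf a)\ge\rho(\mathbf a)-2$.*

**Theorem C.** *Let $G$ be a finite abelian $p$-group of rank $r\ge1$.*

1. *$\operatorname{rep.dim}kG=r+1$ if and only if $G$ is cyclic, $C_2^{r-1}\times C_{2^m}$, or $C_3\times C_3$.*
2. *For every other $G$ of rank two, $\operatorname{rep.dim}kG=4$.*
3. *For $r=3,4,6$ we have $\operatorname{rep.dim}kC_3^r=5,6,9$ respectively.*

The improvement does not depend on the relations being monomial.

**Theorem D.** *Let $A=k[[x_1,\dots,x_r]]/(f_1,\dots,f_r)$ be finite-dimensional, with all $f_j\in(x_1,\dots,x_r)^{2e}$, where $1\le e\le r$. Then*
$$\operatorname{rep.dim}A\ge\operatorname{st.dim}A+2\ge r+e.$$

Section 8 gives applications to blocks, symmetric groups and quantum complete intersections.

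We do not prove that $\operatorname{rep.dim}A(\mathbf a)=\rho(\mathbf a)$ for all $\mathbf a$. For elementary abelian groups, the cases left undetermined are $5\le p<2r$, and $p=3$ with $r=5$ or $r\ge7$. In each of them, Theorem B strictly improves the previous lower bound.

### Method

We use Rouquier's inequality $\operatorname{st.dim}\le\operatorname{rep.dim}-2$. We bound this chain from above by explicit resolutions, and from below by modules that need many layers of extensions. A result of Zheng, Ma and Huang [ZMH] places the extension dimension between the two sides. In Section 8 we transport the result along separable equivalences, using [ZMH, Theorem 4.5].

The lower bound uses Oppermann's method of generic members of a family [O1, O2]. Our families consist of matrix factorizations [E] of linear combinations of the defining relations. Varying the linear combination gives only $r-1$ parameters, which corresponds to the old bound. The new step is to vary the factorization as well. A trace, modelled on the Kapustin–Li formula [KL], shows that all these parameters contribute at once.

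## 2. Preliminaries

We use the following facts for non-semisimple self-injective algebras.

**(F1)** $\operatorname{st.dim}\Lambda\le\operatorname{ext.dim}\Lambda\le\operatorname{rep.dim}\Lambda-2$.

The first inequality holds because short exact sequences give triangles. The second is in [ZMH, Corollary 3.6]. The outer inequality is [R1, Proposition 3.7].

**(F2)** Let $F:\operatorname{mod}\Lambda\to\operatorname{mod}\Lambda'$ be exact and preserve projectives. If every $\Lambda'$-module is a summand of some $F(X)$, then $\operatorname{st.dim}\Lambda'\le\operatorname{st.dim}\Lambda$ [R2, Lemma 3.4].

This applies to $-\otimes_k\bar k$. Indeed, a module over $\Lambda\otimes\bar k$ has the form $Y\otimes_K\bar k$ with $K/k$ finite. Since $K/k$ is separable, this module is a summand of $Y\otimes_k\bar k$. So lower bounds for $\operatorname{st.dim}$ may be proved over $\bar k$.

**(F3)** Separably equivalent algebras have the same extension dimension [ZMH, Theorem 4.5]. By (F2), they also have the same $\operatorname{st.dim}$.

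**(F4)** $\operatorname{rep.dim}(\Lambda\otimes_k\Lambda')\le\operatorname{rep.dim}\Lambda+\operatorname{rep.dim}\Lambda'$, since $k$ is perfect [X].

**(F5)** Suppose that $\Lambda\in\operatorname{add}M$, and that every module $X$ has a resolution
$$0\to M_n\to\dots\to M_0\to X\to0$$
with $M_i\in\operatorname{add}M$ which stays exact under $\operatorname{Hom}(M,-)$. Then $\operatorname{rep.dim}\Lambda\le n+2$ [A].

**(F6)** Call a stable morphism $f:X\to Y$ a *$G$-coghost* if $gf=0$ for all stable morphisms $g:Y\to\Omega^iG$, $i\in\mathbb Z$. The $G$-coghosts form an ideal. If for every $G$ some composite of $n$ $G$-coghosts is nonzero, then $\operatorname{st.dim}\Lambda\ge n$. This is the dual ghost lemma; see [R2, Lemma 4.11].

## 3. Families of periodic complexes

In this section $k$ is algebraically closed and $A$ is a finite-dimensional commutative self-injective $k$-algebra.

A *periodic complex* is a free $A$-module $P=P_0\oplus P_1$ with an odd endomorphism $d$ such that $d^2=0$. For a homogeneous endomorphism $\theta$, put
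$$[d,\theta]=d\theta-(-1)^{|\theta|}\theta d.$$
Call $\theta$ *closed* if $[d,\theta]=0$. A closed $\theta$ induces an endomorphism $\bar\theta$ of $X=P/dP$.

If $(P,d)$ is exact, there is an exact sequence
$$0\to X\xrightarrow{\ d\ }P\to X\to0. \tag{1}$$
It identifies $\Omega X$ with $X$, and $\Omega\bar\theta$ with $\pm\bar\theta$, in the stable category.

A *family* is an odd endomorphism $d(T)$ of $P$ that depends polynomially on $T\in k^q$ and satisfies $d(T)^2=0$. Differentiating this identity shows that each partial derivative $\partial_id(\alpha)$ is closed for $d(\alpha)$.

**Lemma 3.1.** *Let $d(T)$ be a family. Suppose that for all $\alpha$ in a nonempty open subset of $k^q$:*

1. *$(P,d(\alpha))$ is exact;*
2. *there is a product $\Theta$ of closed endomorphisms, $n$ of whose factors are partial derivatives $\partial_id(\alpha)$, such that $\bar\Theta$ is stably nonzero.*

*Then $\operatorname{st.dim}A\ge n$.*

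*Proof.* We use the maximal rank argument of [O1] and [BO]. Fix a module $G$. Choose $\alpha$ in the given open set at which the $k$-linear operator $\varphi\mapsto\varphi\, d(T)$ on $\operatorname{Hom}_A(P,G)$ has its generic rank. Let $X=P/d(\alpha)P$.

A map $X\to G$ is a map $\varphi:P\to G$ with $\varphi\, d(\alpha)=0$. By Cramer's rule, $\varphi$ extends to a rational function $\varphi(T)$, regular at $\alpha$, with $\varphi(T)d(T)=0$. Differentiating gives
$$\varphi\circ\partial_id(\alpha)=-\partial_i\varphi(\alpha)\circ d(\alpha).$$
Thus $\varphi\circ\overline{\partial_id(\alpha)}$ factors through the map $X\to P$ in (1), so it is stably zero.

By the periodicity given by (1), the same holds for all maps $X\to\Omega^jG$. Hence each $\overline{\partial_id(\alpha)}$ is a $G$-coghost, and (F6) applies. ∎

**Lemma 3.2.** *If $\Theta$ is closed and odd, and $\operatorname{tr}_A(d\Theta|_{P_0})\ne0$, then $\bar\Theta$ is stably nonzero.*

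*Proof.* Suppose $\bar\Theta$ factors through a projective module. Then its component $P_0/dP_1\to P_1/dP_0$ lifts to $P_1$. So there is $g:P_0\to P_1$ with $gd|_{P_1}=0$ and $(\Theta-g)P_0\subseteq dP_0$. Therefore
$$\operatorname{tr}(d\Theta|_{P_0})=\operatorname{tr}(dg|_{P_0})=\operatorname{tr}(gd|_{P_1})=0.\qquad∎$$

**Lemma 3.3.** *Let $S=k[[x_1,\dots,x_r]]$, and let $A=S/(W,f_2,\dots,f_r)$ be nonzero and finite-dimensional. If $d$ is an odd endomorphism of a free $S$-module $P$ with $d^2=W$, then $P\otimes_SA$ is exact.*

*Proof.* The sequence $W,f_2,\dots,f_r$ is regular. In particular, $d$ is injective. If $dp=Wp'=d^2p'$, then $p=dp'$, so $P/WP$ is exact. An exact complex of free modules stays exact modulo a nonzerodivisor, by the long exact homology sequence. Apply this to $f_2,\dots,f_r$ in turn. ∎

## 4. The lower bound

For $I\subseteq\{1,\dots,r\}$ put $\sigma_I=\sum_{i\in I}1/a_i$.

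**Proposition 4.1.** *Partition $\{1,\dots,r\}$ into nonempty parts $I$ with $\sigma_I\le1$. Then*
$$\operatorname{st.dim}A(\mathbf a)\ge 2r-1-\sum_I\lceil2\sigma_I\rceil .$$

*Proof.* By (F2) we may assume that $k$ is algebraically closed. Write $A=A(\mathbf a)$ and $S=k[[x_1,\dots,x_r]]$. Call a part *light* if $\sigma_I\le1/2$, and *heavy* otherwise. Let there be $q_1$ light parts and $q_2$ heavy parts.

**Step 1: a finite free extension.** For each part $I$, put
$$N=\operatorname{lcm}(a_i:i\in I),\qquad w_i=N/a_i,\qquad b=\lfloor N/2\rfloor.$$
The $w_i$ with $i\in I$ have greatest common divisor $1$. So we can choose $o\in I$ with $w_o\ne0$ in $k$. Adjoin an element $s$ with $s^{w_o}=x_o$, so that $s^N=x_o^{a_o}$. The symbols $N,b,o,s$ depend on $I$; we usually suppress this.

Doing this for every part gives a free $S$-algebra $S'$ of rank $w=\prod_Iw_{o(I)}$, and $w\neq0$ in $k$. Put $B=A\otimes_SS'$.

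**Step 2: factorizations of rank one.** For each $j\in I\setminus\{o\}$ introduce a parameter $c_j$, and set
$$u_j=x_j-c_js^{w_j},\qquad v_j=\sum_{l=0}^{a_j-1}x_j^{a_j-1-l}(c_js^{w_j})^l,$$
$$u_j'=\frac{\partial u_j}{\partial c_j}=-s^{w_j},\qquad v_j'=\frac{\partial v_j}{\partial c_j}.$$
Then $u_jv_j=x_j^{a_j}-c_j^{a_j}x_o^{a_o}$. If $I$ is light, set in addition
$$u_o=s^b,\qquad v_o=s^{N-b},\qquad u_o'=1,\qquad v_o'=-s^{N-2b},$$
so that $u_ov_o=x_o^{a_o}$.

Let $\mathcal J$ be the set of indices $j$ for which $u_j$ has been defined. It is nonempty and has $r-q_2$ elements. For all $j\in\mathcal J$,
$$u_jv_j=0\quad\text{and}\quad u_j'v_j+u_jv_j'=0\qquad\text{in }B[c]. \tag{2}$$

For each $j\in\mathcal J$ introduce another parameter $t_j$. Let $P^j$ be the free $S'$-module on an even vector $e_0$ and an odd vector $e_1$. In this basis, define
$$d_j=\begin{pmatrix}0&t_jv_j\\u_j&0\end{pmatrix},\qquad
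\theta_j=\begin{pmatrix}0&t_jv_j'\\u_j'&0\end{pmatrix},\qquad
\lambda_j=\begin{pmatrix}0&v_j\\0&0\end{pmatrix}.$$

**Step 3: the family.** Let these operators act on the tensor product $\widetilde P=\bigotimes_{j\in\mathcal J}P^j$ over $S'$ with the Koszul sign rule. Then odd operators on different factors anticommute. Put $d=\sum_jd_j$. We have
$$d^2=\sum_{j\in\mathcal J}t_ju_jv_j=\sum_{i=1}^r\gamma_i(c,t)\,x_i^{a_i},$$
where the $\gamma_i$ are polynomials over $k$. At the point where all $c_j=0$ and all $t_j=1$, we have $\gamma_j=1$ for $j\in\mathcal J$.

Thus $P=\widetilde P\otimes_SA$ is a family of periodic complexes over $A$. By Lemma 3.3, it is exact on the nonempty open set where some $\gamma_i\neq0$.

By (2), all $\theta_j$ and $\lambda_j$ are closed on $P$. Moreover $\lambda_j=\partial d/\partial t_j$ for all $j\in\mathcal J$. Also $\theta_j=\partial d/\partial c_j$ for the $r-q_1-q_2$ indices that carry a parameter $c_j$.

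**Step 4: the trace.** Put
$$n_I=\begin{cases}N-\sum_{i\in I}w_i&\text{if $I$ is heavy,}\\ b-\sum_{i\in I}w_i&\text{if $I$ is light.}\end{cases}$$
Since $\sum_{i\in I}w_i=N\sigma_I$ is an integer, $n_I\ge0$ in both cases. Let $z=\prod_Is_I^{n_I}\in B$. Let $j_0$ be the first element of $\mathcal J$, and define the closed odd endomorphism
$$\Theta=z\,\theta_{j_0}\prod_{j\in\mathcal J\setminus\{j_0\}}(\lambda_j\theta_j).$$
The number of its factors that are partial derivatives of $d$ is at least
$$(r-q_2-1)+(r-q_1-q_2)=2r-1-\sum_I\lceil2\sigma_I\rceil .$$

On the $j$th tensor factor, $\lambda_j\theta_j=\operatorname{diag}(u_j'v_j,0)$. So $\Theta$ kills every even tensor basis vector other than $e_0\otimes\dots\otimes e_0$. Hence
$$\operatorname{tr}_B(d\Theta|_{P_0})=t_{j_0}\,z\prod_{j\in\mathcal J}u_j'v_j. \tag{3}$$

Evaluate (3) at $c=0$, $t=(1,\dots,1)$. For $j\in I\setminus\{o\}$ we get $u_j'v_j=-s^{w_j}x_j^{a_j-1}$. For a light part we also have $u_o'v_o=s^{N-b}$. By the choice of $n_I$, the total power of $s$ contributed by each part is $s^{N-w_o}=x_o^{a_o-1}$.

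So at this point, (3) equals the element $\pm\prod_ix_i^{a_i-1}$ of $A$. Taking the trace from $B$ to $A$ gives
$$\operatorname{tr}_A(d\Theta|_{P_0})=\pm w\prod_{i=1}^rx_i^{a_i-1}\ne0 .$$
This trace is polynomial in $(c,t)$, so it is nonzero on a nonempty open set. Lemmas 3.2 and 3.1 finish the proof. ∎

**Proof of Theorem B.** Suppose first that $a_1\mid\dots\mid a_r$. Form parts by taking the indices in order, closing a part as soon as its sum $\sigma_I$ reaches $1$. Just before $i$ is added, the current sum is a multiple of $1/a_i$ and is less than $1$. So the sum never exceeds $1$.

All parts except possibly the last have $\sigma_I=1$. Hence $\sum_I\lceil2\sigma_I\rceil=\lceil\sum_i2/a_i\rceil$, and Proposition 4.1 gives $\operatorname{st.dim}A(\mathbf a)\ge\rho(\mathbf a)-2$.

Now let $\mathbf a$ be arbitrary. Put $A=A(\mathbf a)$, $n=\prod_ia_i$ and $\delta=2r-\sum_i2/a_i$. The algebra $A^{\otimes n}$ is a truncated polynomial algebra with $n$ copies of each variable. Divide the copies of $x_i$ into $n/a_i$ parts of size $a_i$. Each part has $\sigma_I=1$. By (F4), (F1) and Proposition 4.1,
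$$n\operatorname{rep.dim}A\ \ge\ \operatorname{rep.dim}A^{\otimes n}\ \ge\ 2nr+1-\sum_i\frac{2n}{a_i}=n\delta+1 .$$
Thus $\operatorname{rep.dim}A>\delta$, and so $\operatorname{rep.dim}A\ge\lfloor\delta\rfloor+1=\rho(\mathbf a)$. ∎

## 5. Upper bounds

Call a map $f$ an *$M$-epimorphism* if $\operatorname{Hom}(M,f)$ is surjective.

### 5.1 Variables with square zero

The case $m=1$ of the next result is due to Holm and Hu [HH].

**Proposition 5.1.** *For $m\ge0$ and $n\ge2$, the algebra $A=k[x,y_1,\dots,y_m]/(x^n,y_1^2,\dots,y_m^2)$ satisfies $\operatorname{rep.dim}A\le m+2$.*

*Proof.* Let $\mathfrak a=(y_1,\dots,y_m)$, so that $\mathfrak a^{m+1}=0$. Put
$$I_{l,j}=\mathfrak a^l+x^j\mathfrak a^{l-1},\qquad M=\bigoplus_{l=1}^{m+1}\bigoplus_{j=1}^nA/I_{l,j}.$$
Then $A=A/I_{m+1,n}$ is a summand of $M$.

*Claim.* If $\mathfrak a^lX=0$ with $1\le l\le m+1$, there is an $M$-epimorphism $f:M_X\to X$ with $M_X\in\operatorname{add}M$, $\mathfrak a^lM_X=0$ and $\mathfrak a^{l-1}\ker f=0$.

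Iterating the claim gives resolutions of length at most $m$, so (F5) applies.

For $l=1$ we have $X\in\operatorname{add}M$, and we take the identity. For $l\ge2$, let $X'=\{\xi\in X:\mathfrak a^{l-1}\xi=0\}$. Then $X/X'\cong\bigoplus_\nu k[x]/(x^{j_\nu})$. Lifting the generators gives a map
$$N=\bigoplus_\nu A/I_{l,j_\nu}\to X.$$
The kernel $N'$ of the surjection $N\to X/X'$ is killed by $\mathfrak a^{l-1}$.

Take $M_X=N\oplus M_{X'}$, where $M_{X'}$ is given by induction for $l-1$. The map $f:M_X\to X$ is surjective. Its kernel lies in $N'\oplus M_{X'}$, so it is killed by $\mathfrak a^{l-1}$.

It remains to lift each $\xi\in X$ killed by $I_{i,j}$ to an element killed by $I_{i,j}$.

- If $i<l$, then $\xi\in X'$, and we use induction.
- If $i>l$, any lift works.
- If $i=l$, take any lift $(\eta,\eta')$. Since $x^j\xi\in X'$, we have $x^j\eta\in N'$. So $I_{l,j}$ kills both $\eta$ and $\eta'$. ∎

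### 5.2 The exponents $(3,3)$

**Proposition 5.2.** *The algebra $A=k[x,y]/(x^3,y^3)$ satisfies $\operatorname{rep.dim}A\le3$.*

*Proof.* Let $J=(x,y)$. Put $\mathcal S=\operatorname{add}(k\oplus A/J^2\oplus J/J^3)$, and let $\mathcal Q$ consist of the $k$-duals of the modules in $\mathcal S$.

The three indecomposables in $\mathcal S$ correspond to the first three preprojective Kronecker representations, and each embeds in $J/J^3$. Let $Y$ be an indecomposable nonsimple submodule of a sum of copies of $J/J^3$. Then $\operatorname{soc}Y=JY$. So the Kronecker representation $Y/JY\rightrightarrows JY$ embeds in a sum of copies of the third preprojective, and it must be one of the first three.

Hence $\mathcal S$ is closed under submodules. Dually, $\mathcal Q$ is closed under quotients.

Define
$$H=J/J^4,\qquad \xi=(y,-x)\in H\oplus H,\qquad L=k\xi+(JH\oplus JH)\subset H\oplus H.$$
Since $\operatorname{ann}J^i=J^{5-i}$, the module $JH=J^2/J^4$ is dual to $J/J^3$, so it lies in $\mathcal Q$. Let $M$ be the direct sum of
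$$A,\quad A/J^4,\quad A/J^3,\quad H,\quad L$$
and the indecomposables in $\mathcal S$ and $\mathcal Q$.

Call $X$ *good* if there is an $M$-epimorphism onto $X$ whose source and kernel lie in $\operatorname{add}M$. By (F5), it suffices to show that every module is good. We use the following reduction.

$(*)$ *Let $X'\subseteq X$ be good, and let $f:N\to X$ be a map. Suppose that $N$ and $N'=f^{-1}(X')$ lie in $\operatorname{add}M$, and that $N\oplus X'\to X$ is an $M$-epimorphism. Then $X$ is good.*

To see this, take a sequence $0\to M_1\to M_0\to X'\to0$ showing that $X'$ is good. Then $N\oplus M_0\to X$ is an $M$-epimorphism. Its kernel is the pullback of $M_0\to X'$ along $-f:N'\to X'$. The latter map lifts to $M_0$, so the kernel is isomorphic to $M_1\oplus N'$.

**Step 1: $J^2X=0$.** We first check that $Y/J^2Y\in\operatorname{add}(\mathcal S\cup\mathcal Q)$ for each listed summand $Y$ of $M$. This is clear except for $Y=L$.

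The module $L$ is graded in degrees $1,2,3$, and $J^2L=J^2\xi$. In $L/J^2L$, the element $\xi$ generates a copy of $A/J^2$. A complementary submodule is spanned by the degree three part together with a complement of $\langle x\xi,y\xi\rangle$ in degree two. This submodule is isomorphic to $L/A\xi$. It is therefore a quotient of $JH\oplus JH$, and lies in $\mathcal Q$.

We now use Auslander's argument for torsionless-finite algebras (see [Ri]). Let $X'$ be the sum of the images of all maps from $\mathcal Q$ to $X$. Then $X'\in\mathcal Q$, so $X'$ is good. Let $N\to X$ be a right $\mathcal S$-approximation. The submodule $N'\subseteq N$ lies in $\mathcal S$. Every map $M\to X$ factors through $M/J^2M$, so $N\oplus X'\to X$ is an $M$-epimorphism. Apply $(*)$.

**Step 2: $J^3X=0$.** The submodule $X'=\{z\in X:J^2z=0\}$ is good by Step 1. The quotient $T=X/X'$ is semisimple. The map
$$\iota(z)=(x^2z,\,xyz,\,y^2z)$$
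is a linear embedding $T\to X^{\oplus3}$.

Let $E\subseteq T\oplus T$ be the space of classes of pairs $(\varphi(x),\varphi(y))$, where $\varphi\in\operatorname{Hom}(H,X)$. Such a pair $(z,z')$ satisfies
$$\iota(z)=(0,\alpha,\beta),\qquad\iota(z')=(\alpha,\beta,0), \tag{4}$$
with $\alpha=\varphi(x^2y)$ and $\beta=\varphi(xy^2)$. So both projections $E\to T$ are injective. Call their images $U$ and $V$.

Choose a basis $z_1,\dots,z_m$ of $U\cap V$. For each $\nu$ there are pairs $(z_\nu^-,z_\nu)$ and $(z_\nu,z_\nu^+)$ in $E$. By (4),
$$\iota(z_\nu)=(0,\alpha_\nu,0),\qquad \iota(z_\nu^-)=(0,0,\alpha_\nu),$$
and the $\alpha_\nu$ are linearly independent. Hence these $2m$ pairs are linearly independent.

Extend them to a basis of $E$, represented by maps $\varphi_1,\dots,\varphi_n:H\to X$. Number these so that $\varphi_{2\nu-1}(y)\equiv z_\nu\equiv\varphi_{2\nu}(x)$ for $\nu\le m$.

The induced map $(H/JH)^{\oplus n}\to T$ has image $U+V$, which has dimension $2n-m$. Its kernel therefore has dimension $m$. It is spanned by the elements $\xi$ in the first $m$ copies of $H\oplus H$.

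Let $T'\subseteq T$ consist of the classes of $\psi(\xi)$, where $\psi\in\operatorname{Hom}(L,X)$. The two projections $L\to H$ show that $U+V\subseteq T'$. Choose $b$ maps $L\to X$ whose values at $\xi$ give a basis of $T'/(U+V)$. Choose $c$ maps $A/J^3\to X$ whose values at $1$ give a basis of $T/T'$. Together with the $\varphi_i$, these define
$$N=H^{\oplus n}\oplus L^{\oplus b}\oplus(A/J^3)^{\oplus c}\to X.$$
By construction, the preimage of $X'$ is
$$N'\cong L^{\oplus m}\oplus(JH)^{\oplus(n-2m+2b)}\oplus(J/J^3)^{\oplus c}\in\operatorname{add}M.$$

We check that $N\oplus X'\to X$ is an $M$-epimorphism.

- It is a surjection of modules killed by $J^3$. So maps from $A$, $A/J^4$ and $A/J^3$ lift.
- Maps from $\mathcal S$ and $\mathcal Q$ land in $X'$.
- A map from $H$ lands in $X'$ after subtracting a linear combination of the $\varphi_i$.
- Given $\psi:L\to X$, we can subtract a linear combination of the $b$ chosen maps and of composites $L\to H\xrightarrow{\varphi_i}X$ to arrange $\psi(\xi)\in X'$. Then $\psi(L)\subseteq X'$, because $J^2$ kills $JH$.

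So $X$ is good by $(*)$.

**Step 3: $J^4X=0$.** Let $X'=\{z\in X:J^3z=0\}$, which is good by Step 2. Lift a basis of $X/X'$ to a map $N=(A/J^4)^{\oplus n}\to X$. Then $N'=H^{\oplus n}$. Maps from $A$ and $A/J^4$ lift to $N\oplus X'$. Maps from the other summands of $M$ land in $X'$. Apply $(*)$.

Finally, $A$ is self-injective with simple socle $J^4$. So every module is the direct sum of a free module and a module killed by $J^4$. ∎

## 6. Proofs of Theorems A and C

**Proof of Theorem A.** Suppose exactly $m$ of the exponents equal $2$. Make each of these indices a part by itself. Put the remaining indices, if there are any, into one further part. Every part has $\sigma_I\le1/2$.

If $m=r$, then $\rho(\mathbf a)=r+1$. Proposition 4.1 gives $\operatorname{st.dim}A\ge r-1$, and Proposition 5.1 gives $\operatorname{rep.dim}A\le r+1$.

If $m<r$, then $\rho(\mathbf a)=2r-m$. Proposition 4.1 gives $\operatorname{st.dim}A\ge2r-m-2$. The algebra $A$ is the tensor product of an algebra as in Proposition 5.1 with $r-m-1$ algebras of the form $k[x]/(x^a)$. So (F4) gives
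$$\operatorname{rep.dim}A\le(m+2)+2(r-m-1)=2r-m.$$

In both cases, (F1) yields all the asserted equalities. ∎

**Proof of Theorem C.** Write $kG=A(\mathbf a)$. By Theorem B, the equality $\operatorname{rep.dim}kG=r+1$ forces $\sum_i(1-2/a_i)<1$. A summand equals $0$ if $a_i=2$ and $1/3$ if $a_i=3$. It is at least $1/2$ if $a_i\ge4$, and at least $7/9$ if $a_i\ge9$.

Since all $a_i$ are powers of $p$, only the groups listed in (1) remain. For these, the value is $r+1$ by Theorems A and B and Proposition 5.2. This proves (1).

Part (2) follows from (1) and the bounds $3\le\operatorname{rep.dim}kG\le4$.

For (3), Theorem B, Proposition 5.2 and (F4) give
$$\lfloor4r/3\rfloor+1\le\operatorname{rep.dim}kC_3^r\le\lceil3r/2\rceil.$$
The two bounds agree for $r=3,4,6$. ∎

## 7. Proof of Theorem D

By (F2), assume that $k$ is algebraically closed. Let $S=k[[x_1,\dots,x_r]]$.

**The family.** Introduce parameters $c_2,\dots,c_r$ and $t_2,\dots,t_r$, and put $t_1=1$. Set
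$$u_1=x_1^e,\qquad u_i=x_i-c_ix_1\quad(i\ge2),\qquad\mathfrak u=(u_1,\dots,u_r)\subset S[c].$$
Every monomial of degree $e$ in the $x_i$ lies in $\mathfrak u$. Hence $f_j\in\mathfrak u^2$, and we can write $f_j=\sum_iu_ig_{ij}$ with $g_{ij}\in\mathfrak u$.

Let $P$ be the exterior algebra over $S$ on $\varepsilon_1,\dots,\varepsilon_r$, and let $\varepsilon_i^*$ denote the contraction operators. Put
$$d=\sum_iu_i\,\varepsilon_i^*+\sum_{i,j}t_jg_{ij}\,(\varepsilon_i\wedge-).$$
Then $d^2=W:=\sum_jt_jf_j$. The derivatives $\theta_i=\partial d/\partial c_i$ and $\lambda_j=\partial d/\partial t_j$ satisfy
$$[d,\theta_i]=0,\qquad [d,\lambda_j]=f_j.$$

Fix any values of the parameters in $k$. By Lemma 3.3, $P\otimes_SA$ is exact. Define
$$\Theta_1=\theta_2\cdots\theta_e,\qquad\Theta_j=\lambda_j\Theta_{j-1}\quad(2\le j\le r),$$
where $\Theta_1=1$ if $e=1$. Then $\Theta_r$ is a product of $r+e-2$ partial derivatives. By Lemma 3.1 and (F1), it suffices to show that $\bar\Theta_r$ is stably nonzero over $A$.

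**The product is not a boundary.** Let $Q_1=S$ and $Q_j=S/(f_2,\dots,f_j)$. We claim that over $Q_j$ the map $\Theta_j$ is closed and is not of the form $[d,h]$.

Consider $j=1$. Each $\theta_i$ is $-x_1\varepsilon_i^*$ plus terms that raise exterior degree. So the matrix entry of $\Theta_1$ from $\varepsilon_2\wedge\dots\wedge\varepsilon_e$ to $1$ is $\pm x_1^{e-1}$. This is nonzero in $S/\mathfrak u\cong k[x_1]/(x_1^e)$. All entries of $d$ lie in $\mathfrak u$, so $\Theta_1$ is not of the form $[d,h]$.

For $j\ge2$ we have $[d,\Theta_j]=f_j\Theta_{j-1}$ over $Q_{j-1}$. Thus $\Theta_j$ is closed over $Q_j$. Suppose that $\Theta_j=[d,h]+f_jh'$ over $Q_{j-1}$. Applying $[d,-]$ gives
$$f_j\Theta_{j-1}=f_j[d,h'].$$
Cancelling the nonzerodivisor $f_j$ contradicts the induction hypothesis. This proves the claim.

**Passage to the stable category.** Suppose that $\bar\Theta_r$ factors through a projective $A$-module. Projective $A$-modules are injective, so (1) gives $\Theta_r=dh+h'd$ over $A$. We may take $h$ and $h'$ homogeneous, of parity opposite to that of $\Theta_r$.

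Lift $h$ and $h'$ to $Q_r$. The error is a multiple of $W=d^2$, so it can be absorbed into $dh$. Thus $\Theta_r=dh+h'd$ over $Q_r$.

Define $h''$ to be $h$ on $P_0$ and $\pm h'$ on $P_1$, with the sign chosen so that $\Psi=\Theta_r-[d,h'']$ vanishes on $P_0$. Since $\Psi$ is closed, $d\Psi$ vanishes on $P_1$. Now $W$ is a nonzerodivisor on $Q_r$, so $d$ is injective over $Q_r$. Hence $\Psi=0$, which contradicts the claim. ∎

## 8. Blocks, symmetric groups and quantum complete intersections

In this section $k$ is algebraically closed.

**Corollary 8.1.** *Let $B$ be a block of a finite group algebra, with defect group $D$. If $D$ contains $C_{a_1}\times\dots\times C_{a_r}$, then*
$$\text{Loewy length of }B\ \ge\ \operatorname{rep.dim}B\ \ge\ \operatorname{st.dim}B+2\ \ge\ \rho(\mathbf a).$$
*If $D$ equals this subgroup and $\sum_{a_i>2}1/a_i\le1/2$, then $\operatorname{st.dim}B=\operatorname{ext.dim}B=\rho(\mathbf a)-2$.*

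*Proof.* The first inequality is Auslander's bound for self-injective algebras [A]. The algebras $B$ and $kD$ are separably equivalent [L]. Restriction from $D$ to a subgroup satisfies (F2), because every module for the subgroup is a summand of the restriction of its induced module. Now apply (F1), (F3) and Theorems A and B. ∎

For $D$ of $p$-rank $r$, this replaces the bound $r+1$ of [R1, O1] by $2r+1-\lceil2r/p\rceil$.

**Corollary 8.2.** *If $1\le\lfloor n/p\rfloor\le p/2$, then $\operatorname{rep.dim}kS_n=2\lfloor n/p\rfloor$.*

*Proof.* Here $p\le n<p^2$, so $\operatorname{rep.dim}kS_n\le2\lfloor n/p\rfloor$ by [BE]. For the reverse inequality, restrict to the subgroup $C_p^{\lfloor n/p\rfloor}$ and use (F1), (F2) and Theorem A. ∎

**Corollary 8.3.** *Let*
$$\Lambda=k\langle x_1,\dots,x_r\rangle/(x_i^{a_i},\ x_ix_j-q_{ij}x_jx_i\ (i<j)),$$
*where the $q_{ij}$ are roots of unity. If $\sum_i1/a_i\le1/2$, then $\operatorname{rep.dim}\Lambda=2r$.*

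*Proof.* The bound $\operatorname{rep.dim}\Lambda\le2r$ is [BO, Theorem 3.2].

Let $\mu\subset k^\times$ be the finite group generated by the $q_{ij}$. Its order is invertible in $k$. The group $G=\mu^r$ acts on $\Lambda$ and on $A(\mathbf a)$ by scaling the variables.

Let $g_j\in G$ have $i$th coordinate $q_{ij}$ for $i<j$, and $1$ for $i\ge j$. In the skew group algebra $\Lambda\rtimes G$, the elements $y_j=x_jg_j$ commute and satisfy $y_j^{a_j}=0$. The group $G$ scales $y_j$ as it scales $x_j$. So $x_j\mapsto y_j$ defines a surjection
$$A(\mathbf a)\rtimes G\to\Lambda\rtimes G,$$
which is an isomorphism by dimension.

Since $|G|$ is invertible, an algebra is separably equivalent to its skew group algebra by $G$. By (F3) and Theorem A, $\operatorname{ext.dim}\Lambda=2r-2$. Now (F1) gives $\operatorname{rep.dim}\Lambda\ge2r$. ∎

## References

[A] M. Auslander, *Representation dimension of Artin algebras*, Queen Mary College Mathematics Notes, 1971.

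[B] P. A. Bergh, Representation dimension and finitely generated cohomology, *Adv. Math.* 219 (2008); arXiv:0711.2794.

[BE] P. A. Bergh and K. Erdmann, The representation dimension of Hecke algebras and symmetric groups, *Adv. Math.* 228 (2011); arXiv:1011.3740.

[BIKO] P. A. Bergh, S. B. Iyengar, H. Krause and S. Oppermann, Dimensions of triangulated categories via Koszul objects, *Math. Z.* 265 (2010).

[BO] P. A. Bergh and S. Oppermann, The representation dimension of quantum complete intersections, *J. Algebra* 320 (2008); arXiv:0710.2606.

[E] D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, *Trans. Amer. Math. Soc.* 260 (1980).

[HH] T. Holm and W. Hu, The representation dimension of $k[x,y]/(x^2,y^n)$, *J. Algebra* 301 (2006); preprint version arXiv:math/0505477.

[KL] A. Kapustin and Y. Li, Topological correlators in Landau–Ginzburg models with boundaries, *Adv. Theor. Math. Phys.* 7 (2003).

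[L] M. Linckelmann, Finite generation of Hochschild cohomology of Hecke algebras of finite classical type in characteristic zero, *Bull. London Math. Soc.* 43 (2011).

[O1] S. Oppermann, A lower bound for the representation dimension of $kC_p^n$, *Math. Z.* 256 (2007), 481–490.

[O2] S. Oppermann, Lower bounds for Auslander's representation dimension, *Duke Math. J.* 148 (2009).

[R1] R. Rouquier, Representation dimension of exterior algebras, *Invent. Math.* 165 (2006).

[R2] R. Rouquier, Dimensions of triangulated categories, *J. K-Theory* 1 (2008), 193–256.

[Ri] C. M. Ringel, On the representation dimension of artin algebras, *Bull. Inst. Math. Acad. Sin. (N.S.)* 7 (2012), 33–70.

[X] C. C. Xi, On the representation dimension of finite dimensional algebras, *J. Algebra* 226 (2000).

[ZMH] J. Zheng, X. Ma and Z. Huang, The extension dimension of abelian categories, *Algebr. Represent. Theory* 23 (2020).
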